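\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\RC}{\operatorname{RC}}
\newcommand{\Cat}{\operatorname{Cat}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\title{\bfseries Jucys-Murphy Elements and Refined Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Matsumoto-Novak formula for the top class coefficients of a monomial symmetric function in Jucys-Murphy elements. Deleting from a minimal primitive factorization all factors which move the largest letter cuts one cycle into arcs, and the sum over all such cuttings is the classical recurrence for the refined Catalan numbers. The formula follows for every permutation by a single induction.
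\end{abstract}

\section{Introduction}

\subsection{Unitary matrix integrals}
Let $dU$ be the Haar probability measure on the unitary group $\U(N)$, and let $\pi$ belong to the symmetric group $\S(n)$, where $n\le N$. How does the integral
\[
I_N(\pi)=\int_{\U(N)} u_{11}\cdots u_{nn}\,
\overline{u_{1\pi(1)}\cdots u_{n\pi(n)}}\;dU
\]
behave when $N$ is large?

The answer involves the \emph{reduced cycle type} of $\pi$, which is the partition $\mu$ such that the non-trivial cycles of $\pi$ have lengths $\mu_1+1,\dots,\mu_{\ell(\mu)}+1$. By a theorem of Collins \cite{Collins},
\begin{equation}\label{eqn:Asymptotics}
(-1)^{|\mu|}N^{n+|\mu|}I_N(\pi)=\prod_{i=1}^{\ell(\mu)}\Cat_{\mu_i}+O(N^{-2}),
\qquad \Cat_r=\frac1{r+1}\binom{2r}{r}.
\end{equation}
Matsumoto and Novak \cite{MN} deduced this estimate from a finer, purely combinatorial theorem, which is the subject of this note.

\subsection{Class expansions}
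The \emph{Jucys-Murphy elements} $J_t=\sum_{s<t}(s\ t)$ commute with one another in $\mathbb{C}[\S(n)]$. For a symmetric function $f$, put $f(\Xi_n)=f(J_2,\dots,J_n,0,0,\dots)$. This element is central \cite{Jucys}, so the coefficient of $\pi$ in it may be denoted $G_\mu(f,n)$. We always assume $n\ge|\mu|+\ell(\mu)$, so that a permutation of reduced cycle type $\mu$ exists. The link with integration is Novak's convergent expansion \cite{Novak}
\begin{equation}\label{eqn:Expansion}
I_N(\pi)=\sum_{k\ge0}(-1)^k\,G_\mu(h_k,n)\,N^{-n-k}\qquad(N\ge n),
\end{equation}
in which $h_k$ is the complete symmetric function.

The main theorem of \cite{MN} evaluates $L^\lambda_\mu(n)=G_\mu(m_\lambda,n)$, where $m_\lambda$ is a monomial symmetric function, in the top case $|\lambda|=|\mu|$. The proof given there has four stages. Centrality is used to replace $\pi$ by a permutation whose cycles are intervals. A series of lemmas on supports separates the factors belonging to different cycles. The factorizations of one cycle are classified by an induction covering necessity, existence and uniqueness. Finally, the cycles are reassembled.

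The case of one cycle has been studied extensively. It is related to parking functions by Stanley \cite{Stanley:park}, Biane \cite{Biane} and Gewurz and Merola \cite{GM}, and to plane trees by Bellin \cite{Bellin}. It also follows from character theory: see \cite{Hecke}, where Irving's observation that $G_{(n-1)}(f,n)=f(1^n)/n$ for $f$ homogeneous of degree $n-1$ is extended to Hecke algebras. To reach arbitrary $\mu$ from these results one needs a separate multiplicativity argument, such as the one with Young subgroups which Procesi \cite{Procesi} gives for \eqref{eqn:Asymptotics}. Another approach to top coefficients, taken by Murray \cite{Murray}, rests on the structure of the graded Farahat-Higman algebra.

\subsection{Main result and organization}
In Section \ref{sec:Top} we prove the Matsumoto-Novak theorem for all $\lambda$ and $\mu$ by one induction on $n$. The induction hypothesis is the product formula itself, for all permutations at once. As a result there is no reduction to one cycle, no analysis of supports, no choice of class representative, and no classification of the factorizations of a cycle. The only fact needed about permutations is the identity \eqref{eqn:Cut} below. Centrality, characters and Lagrange inversion play no part in the proof. The Appendix illustrates the inductive step.

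The ingredients are familiar, and our contribution is the way they are combined. The induction is modelled on the usual proof of Jucys' formula for elementary symmetric functions \cite{Jucys}, \cite[Proposition 2.1]{MN}. Removal of one factor containing the largest letter is the inductive step both in \cite[Proposition 2.11]{MN} and in F\'eray's recurrence for complete symmetric functions \cite{Feray}; here all such factors are removed together. For a full cycle this amounts to deleting the root of a plane tree, compare \cite{Bellin}. The generic weights we use are those of weighted Hurwitz theory \cite{GH}, and Lemma \ref{lem:Walks} is the classical decomposition of \L ukasiewicz words, see \cite[Section 5.3]{Stanley:EC2}.

\section{The top coefficients of $m_\lambda(\Xi_n)$}\label{sec:Top}

Permutations are composed from right to left, and fixed points count as cycles. For $\pi\in\S(n)$, let $|\pi|$ be $n$ minus the number of cycles of $\pi$. This is the size of the reduced cycle type, so it is unaffected by the inclusion $\S(n-1)\subset\S(n)$. For $1\le j<m$ we have
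\begin{equation}\label{eqn:Cut}
(x_1\ \dots\ x_m)\,(x_j\ x_m)=(x_1\ \dots\ x_j)\,(x_{j+1}\ \dots\ x_m),
\end{equation}
and a second multiplication by $(x_j\ x_m)$ joins the two cycles again. Hence right multiplication by $(s\ t)$ lowers $|\pi|$ by one if $s$ and $t$ lie in the same cycle of $\pi$, and raises it by one otherwise.

The \emph{type} of a finite sequence is the partition formed by the multiplicities of its distinct terms. A factorization
\[
\pi=(s_1\ t_1)\cdots(s_k\ t_k),\qquad s_i<t_i,\quad t_1\le\dots\le t_k\le n,
\]
is called \emph{primitive}. Its type is that of $(t_1,\dots,t_k)$, and it is \emph{minimal} if $k=|\pi|$. Now $m_\lambda(\Xi_n)$ is the sum of $J_{t_1}\cdots J_{t_k}$ over weakly increasing sequences of type $\lambda$. The coefficient of $\pi$ in $m_\lambda(\Xi_n)$ is therefore the number of primitive factorizations of $\pi$ of type $\lambda$.

\subsection{The Matsumoto-Novak formula}

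\begin{definition}
Let $\E(k)$ be the set of integer sequences $i_1\le\dots\le i_k$ with $p\le i_p\le k$ for all $p$. For $\lambda\vdash k$, the \emph{refined Catalan number} $\RC(\lambda)$ is the number of members of $\E(k)$ of type $\lambda$. The set $\E(0)$ consists of the empty sequence, so $\RC(\emptyset)=1$.
\end{definition}

\begin{example}
The members of $\E(3)$ of type $(2,1)$ are $133$, $223$ and $233$, so $\RC(2,1)=3$.
\end{example}

\begin{definition}
Let $\mathfrak{R}(\lambda,\mu)$ be the set of tuples $(\lambda^{(1)},\dots,\lambda^{(\ell(\mu))})$ of partitions $\lambda^{(i)}\vdash\mu_i$ whose parts, taken together with multiplicity, are the parts of $\lambda$. When such a tuple exists, $\lambda$ \emph{refines} $\mu$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.4]{MN}}]\label{thm:Main}
If $|\lambda|=|\mu|$, then
\[
L^\lambda_\mu(n)=\sum_{(\lambda^{(1)},\dots,\lambda^{(\ell(\mu))})\in\mathfrak{R}(\lambda,\mu)}
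\RC(\lambda^{(1)})\cdots\RC(\lambda^{(\ell(\mu))}).
\]
Thus $L^\lambda_\mu(n)$ does not depend on $n$, and it can be non-zero only when $\lambda$ refines $\mu$.
\end{theorem}

We first recall from \cite{MN} how the theorem answers our opening question.

\begin{corollary}
We have $G_\mu(h_{|\mu|},n)=\prod_i\Cat_{\mu_i}$, and \eqref{eqn:Asymptotics} holds.
\end{corollary}

\begin{proof}
Summing the theorem over $\lambda$ gives $\prod_i|\E(\mu_i)|$, and $|\E(k)|=\Cat_k$ (see the remark at the end of this section). Each transposition changes $|\pi|$ by $\pm1$, so only the terms with $k=|\mu|,|\mu|+2,\dots$ contribute to \eqref{eqn:Expansion}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}
Let $a_1,a_2,\dots$ be commuting indeterminates, and set $a_0=1$. Give each sequence or factorization of type $\lambda$ the weight $a_\lambda=a_{\lambda_1}a_{\lambda_2}\cdots$. Let $W(\pi)$ be the total weight of the minimal primitive factorizations of $\pi$, and let
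\[
R_m=\sum_{\lambda\vdash m-1}\RC(\lambda)\,a_\lambda\qquad(m\ge1)
\]
be the total weight of $\E(m-1)$. Since $R_1=1$, the two sides of Theorem \ref{thm:Main} are the coefficients of $a_\lambda$ on the two sides of
\begin{equation}\label{eqn:Product}
W(\pi)=\prod_{\text{cycles $c$ of $\pi$}}R_{\operatorname{length}(c)}.
\end{equation}
This is the identity we shall prove.

\subsubsection{Two lemmas}
A \emph{composition} of $r$ is a sequence of positive integers with sum $r$. The only composition of $0$ is the empty one.

\begin{lemma}\label{lem:Walks}
For $m\ge1$ we have $R_m=\sum a_d\,R_{m_1}\cdots R_{m_d}$, where the sum is over all $d\ge0$ and all compositions $(m_1,\dots,m_d)$ of $m-1$.
\end{lemma}

\begin{proof}
Encode a sequence $0\le i_1\le\dots\le i_{m-1}\le m-1$ by the walk from $0$ to $1$ with steps $1-b_0,\dots,1-b_{m-1}$, where $b_j$ is the multiplicity of $j$. The conditions $i_p\ge p$ say that $b_0+\dots+b_j\le j$ for all $j$, that is, that the walk is positive after its start. Call such walks \emph{admissible}. Then $R_m$ is the total weight of the admissible walks with $m$ steps, where a step $1-b$ contributes the factor $a_b$.

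Delete the last step, say $1-d$, of an admissible walk. What remains goes from $0$ to $d$ and rises by at most one at each step. It therefore visits each height $h=0,\dots,d$, and stays above $h$ after its last visit there. These last visits divide it into $d$ pieces, each a translate of an admissible walk. Conversely, any $d$ admissible walks placed end to end and followed by the step $1-d$ form an admissible walk, and the division just described recovers them.
\end{proof}

\begin{lemma}\label{lem:Arcs}
Let $\pi\in\S(n)$, and let $m$ be the length of its cycle through $n$. The expressions
\begin{equation}\label{eqn:Tail}
\pi=\sigma\,(s_1\ n)\cdots(s_d\ n),\qquad \sigma\in\S(n-1),\quad s_i<n,\quad |\sigma|=|\pi|-d,
\end{equation}
are in bijection with the compositions $(m_1,\dots,m_d)$ of $m-1$. The cycles of $\sigma\in\S(n-1)$ are the cycles of $\pi$ which avoid $n$, together with $d$ cycles of lengths $m_1,\dots,m_d$.
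\end{lemma}

\begin{proof}
Write the cycle through $n$ as $(x_1\ \dots\ x_{m-1}\ n)$. We have $\sigma=\pi\,(s_d\ n)\cdots(s_1\ n)$, and $|\sigma|=|\pi|-d$ holds exactly when each of these $d$ multiplications splits the cycle currently containing $n$. For the first one this means that $s_d$ is some $x_j$, and by \eqref{eqn:Cut} the resulting cycles are $(x_1\ \dots\ x_j)$ and $(x_{j+1}\ \dots\ x_{m-1}\ n)$. In the same way, each multiplication detaches an arbitrary non-empty initial segment from what is left of the word $x_1\cdots x_{m-1}$, and closes it into a cycle. The letter $n$ ends up fixed exactly when the word is used up, that is, when the lengths of the $d$ segments form a composition of $m-1$.
\end{proof}

\subsubsection{The induction}
We prove \eqref{eqn:Product} by induction on $n$. For $n=1$ both sides equal $1$. Let $n\ge2$ and $\pi\in\S(n)$.

In a minimal primitive factorization of $\pi$, the factors which move $n$ come last. Suppose there are $d\ge0$ of them. The other $|\pi|-d$ factors form a primitive factorization of some $\sigma\in\S(n-1)$, so $|\sigma|\le|\pi|-d$. Since also $|\pi|\le|\sigma|+d$, equality holds. We thus obtain an expression \eqref{eqn:Tail} and a minimal primitive factorization of $\sigma$. Conversely, every such pair gives a minimal primitive factorization of $\pi$, whose weight is $a_d$ times that of the factorization of $\sigma$.

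Let $m$ be the length of the cycle of $\pi$ through $n$, and let $P$ be the product of $R_{\operatorname{length}(c)}$ over the other cycles $c$ of $\pi$. Then
\[
W(\pi)=\sum_{\text{expressions \eqref{eqn:Tail}}}a_d\,W(\sigma)
=P\sum_{d\ge0}\ \sum_{\substack{m_1+\dots+m_d=m-1\\ m_i\ge1}}a_d\,R_{m_1}\cdots R_{m_d}
=P\,R_m.
\]
The second equality is Lemma \ref{lem:Arcs} together with the induction hypothesis, and the third is Lemma \ref{lem:Walks}. This proves \eqref{eqn:Product}, and with it Theorem \ref{thm:Main}. \qed

\medskip
\noindent\emph{Remark}:
The known closed formulas, which the proof does not use, also follow from Lemma \ref{lem:Walks}. The lemma says that $R=\sum_{m\ge1}R_mz^m$ satisfies $R=z\phi(R)$, where $\phi(x)=\sum_{d\ge0}a_dx^d$. When every $a_d$ equals $1$ this is the Catalan equation $R=z+R^2$, so $|\E(k)|=\Cat_k$. In general, Lagrange inversion \cite[Theorem 5.4.2]{Stanley:EC2} gives $R_{k+1}=\frac1{k+1}[x^k]\phi(x)^{k+1}$. Taking the coefficient of $a_\lambda$, for $\lambda\vdash k$, we recover the formula $\RC(\lambda)=m_\lambda(1^{k+1})/(k+1)$ of \cite{Stanley:park}.

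\section{Appendix: Examples}

\subsection{The polynomials $R_m$ for $m\le5$}
Lemma \ref{lem:Walks} gives
\begin{gather*}
R_1=1,\qquad R_2=a_1,\qquad R_3=a_2+a_1^2,\qquad R_4=a_3+3a_2a_1+a_1^3,\\
R_5=a_4+4a_3a_1+2a_2^2+6a_2a_1^2+a_1^4.
\end{gather*}

\subsection{One step of the induction}
Take $\pi=(3\ 1\ 4\ 6)(2\ 5)\in\S(6)$, of reduced cycle type $(3,1)$. There are four expressions \eqref{eqn:Tail}, one for each way of cutting the word $314$.
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
segments & $\sigma$ & factors moving $6$ & $a_d\,W(\sigma)$\\ \hline\hline
$314$ & $(3\ 1\ 4)(2\ 5)$ & $(4\ 6)$ & $a_2a_1^2+a_1^4$\\ \hline
$31\,|\,4$ & $(3\ 1)(4)(2\ 5)$ & $(4\ 6)(1\ 6)$ & $a_2a_1^2$\\ \hline
$3\,|\,14$ & $(3)(1\ 4)(2\ 5)$ & $(4\ 6)(3\ 6)$ & $a_2a_1^2$\\ \hline
$3\,|\,1\,|\,4$ & $(3)(1)(4)(2\ 5)$ & $(4\ 6)(1\ 6)(3\ 6)$ & $a_3a_1$\\ \hline
\end{tabular}
\end{center}
The total is $a_3a_1+3a_2a_1^2+a_1^4=R_4R_2$, in agreement with the column $\mu=(3,1)$ of the tables in \cite{MN}.

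\begin{thebibliography}{99}

\bibitem{Hecke}
J. Bastidas, S. Brauner, M. Guay-Paquet, A. H. Morales, G. Park and F. Saliola,
\emph{Factorizations in Hecke algebras I: long cycle factorizations and Jucys-Murphy elements}, arXiv:2506.08883.

\bibitem{Bellin}
E. Bellin, \emph{Random monotone factorisations of the cycle}, arXiv:2204.09357.

\bibitem{Biane}
P. Biane, \emph{Parking functions of types A and B}, Electron. J. Combin. \textbf{9} (2002), N7.

\bibitem{Collins}
B. Collins, \emph{Moments and cumulants of polynomial random variables on unitary groups, the Itzykson-Zuber integral, and free probability}, Int. Math. Res. Not. (2003), no. 17, 953--982.

\bibitem{Feray}
V. F\'eray, \emph{On complete functions in Jucys-Murphy elements}, arXiv:1009.0144.

\bibitem{GM}
D. A. Gewurz and F. Merola, \emph{Some factorisations counted by Catalan numbers}, European J. Combin. \textbf{27} (2006), 990--994.

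\bibitem{GH}
M. Guay-Paquet and J. Harnad, \emph{Generating functions for weighted Hurwitz numbers}, J. Math. Phys. \textbf{58} (2017), 083503.

\bibitem{Jucys}
A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{MN}
S. Matsumoto and J. Novak, \emph{Jucys-Murphy elements and unitary matrix integrals}, Int. Math. Res. Not. (2013), no. 2, 362--397; arXiv:0905.1992.

\bibitem{Murray}
J. Murray, \emph{Generators for the centre of the group algebra of a symmetric group}, J. Algebra \textbf{271} (2004), 725--748.

\bibitem{Novak}
J. Novak, \emph{Complete homogeneous symmetric polynomials in Jucys-Murphy elements and the Weingarten function}, arXiv:0811.3595.

\bibitem{Procesi}
C. Procesi, \emph{A note on the Formanek Weingarten function}, arXiv:2008.11129.

\bibitem{Stanley:park}
R. P. Stanley, \emph{Parking functions and noncrossing partitions}, Electron. J. Combin. \textbf{4} (1997), no. 2, R20.

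\bibitem{Stanley:EC2}
R. P. Stanley, \emph{Enumerative Combinatorics, Vol. 2}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
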